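\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Byczkowski--Ryznar formula for hitting distributions of geometric Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X(t)=x\exp(B(t)-2\mu t)$, with $x>1$ and $\mu\geq0$, be a geometric Brownian motion, and let $\tau$ be the time at which it reaches $1$. Byczkowski and Ryznar found an integral formula for the density of $A(\tau)=\int_0^\tau X^2(t)\,dt$, and the asymptotics of this density at infinity. We derive both from one application of Cauchy's formula in a sector slightly wider than a half-plane. The argument needs no residues at the zeros of $K_\mu$, no values on the branch cut and no Tauberian theorem, and it treats all drifts at once.
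\end{abstract}

\section{Introduction}

Fix $\mu\geq0$ and $x>1$, and let $B(t)$ be a Brownian motion with $B(0)=0$ and variance $2t$. The geometric Brownian motion
\[
X(t)=x\exp(B(t)-2\mu t)
\]
reaches the level $1$ at an almost surely finite time $\tau$. Our subject is the value at time $\tau$ of the functional
\[
A(t)=\int_0^t X^2(s)\,ds .
\]
By Lamperti's time change \cite{L}, $2A(\tau)$ is also the hitting time of $1$ for a Bessel process of index $-\mu$ started at $x$. Its Laplace transform is a quotient of two Macdonald functions $K_\mu$; see Kent \cite{K} and Getoor--Sharpe \cite{GS}.

The main theorem of Byczkowski and Ryznar \cite[Theorem 3.3]{BR} inverts this transform. It writes the density $q_\mu$ of $A(\tau)$ as an integral of Gaussian terms against an auxiliary function $w_\lambda$, where $\lambda=x-1$. From this formula they obtained the behaviour of $q_\mu$ at infinity \cite[Theorem 4.1]{BR} and the Poisson kernel of a hyperbolic half-space. The sharp estimates of \cite{BMR} also rest on it.

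The proof in \cite{BR} takes $w_\lambda$ from Byczkowski, Graczyk and St\'os \cite{BGS}. There a Bromwich integral is evaluated by residues at the complex zeros of $K_\mu$, and by integration around the negative axis unless $\mu-1/2$ is an integer. The integrability of $w_\lambda$ and of its moments is then extracted from the resulting expression. The formula for $q_\mu$ follows by a cosine transform. Its asymptotics require Karamata's theorem, Dufresne's law of $A(\infty)$ and a cancellation of moments. Hamana and Matsumoto \cite{HM1,HM2} proved a variant of the formula by expanding the quotient in partial fractions and inverting term by term. They too use the zeros and the cut, and their result has four cases.

There is another approach to the asymptotics, which does not give the formula of \cite{BR}. Uchiyama \cite{U} inverts the Laplace transform along the negative axis and obtains results uniform in $x$. Hamana, Kaikura and Shinozaki \cite{HKS} and Chiba \cite{C} expand the tail of the distribution from an integral involving $J_\mu$ and $Y_\mu$, which follows from a representation of Ismail \cite{I}. According to \cite{C}, Chiba's master's thesis also expands the density.

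The aim of this note is a shorter proof of both theorems of \cite{BR}. The point is that $w_\lambda$ need not be evaluated in order to be controlled. We define it by an integral over two rays lying just to the left of the imaginary axis. This integral converges absolutely and annihilates polynomials. Hence the first Taylor terms of the Laplace transform at $0$ give both the decay and the moments of $w_\lambda$. The result is one identity, \eqref{key} below. On the real axis it is the integral formula. On the imaginary axis it gives the asymptotics, in a single form for all $\mu\geq0$.

The theorems are not new, and the tools are classical. Inversion along two rays is standard in Laplace transform theory (see \cite{Do} and \cite[Section 2.6]{ABHN}), and the fact that regular terms do not contribute is used in \cite{U}. Termwise inversion by Gaussian kernels is borrowed from \cite{HM1,HM2}. Formula \eqref{spectral} is the density form of the integral used in \cite{HKS,C}; for $\mu=0$ it goes back to the theory of heat flow outside a cylinder \cite{CJ}. The larger saving is in the proof of the integral formula. For the asymptotics alone the gain over the approach of \cite{HKS,C} is more modest: we need neither Ismail's representation nor expansions of $J_\mu$ and $Y_\mu$, and $\mu=0$ is not a separate case.

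Section 2 lists the facts about $K_\mu$ that we use and recalls the Laplace transform of $A(\tau)$. Section 3 proves the integral formula, and then checks that our $w_\lambda$ has the explicit form given in \cite{BR}. Section 4 contains the asymptotics.

\section{Preliminaries}

The letter $C$ stands for positive constants that may depend on $\mu$ and $x$. We write $f\approx g$ when $f/g\to1$.

We use the following textbook facts; see \cite[Chapter 10]{N} and, for the zeros, \cite[\S15.7]{W}. For real $\nu$, the function $K_\nu=K_{-\nu}$ is holomorphic in $\C\setminus(-\infty,0]$, is positive and decreasing on $(0,\infty)$, and has no zeros with $\re z\geq0$. It satisfies
\begin{equation}\label{ode}
z^2K_\nu''+zK_\nu'=(z^2+\nu^2)K_\nu,\qquad (z^\nu K_\nu)'=-z^\nu K_{\nu-1}.
\end{equation}
Uniformly in $|\arg z|\leq\pi$,
\begin{align}
&K_\nu(z)=\sqrt{\frac{\pi}{2z}}\,e^{-z}\Big(1+\frac{\nu^2-1/4}{2z}+O(|z|^{-2})\Big), && z\to\infty,\label{Kinf}\\
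&K_\nu(z)\approx2^{\nu-1}\Gamma(\nu)z^{-\nu}\quad(\nu>0),\qquad K_0(z)\approx-\log z, && z\to0.\label{Kzero}
\end{align}

Throughout,
\[
\lambda=x-1,\qquad b=x^{\mu-1/2},\qquad c=\frac{b(\mu^2-1/4)}{2x},\qquad
\Phi(z)=x^\mu\frac{K_\mu(xz)}{K_\mu(z)} .
\]

\textbf{The Laplace transform.} Let $r>0$ and $f(y)=y^\mu K_\mu(ry)$. By \eqref{ode}, $y^2f''+(1-2\mu)yf'=r^2y^2f$, and the left side is the generator of $X$ applied to $f$. Since $f$ is bounded on $[1,\infty)$, It\^o's formula shows that $e^{-r^2A(t)}f(X(t))$, stopped at $\tau$, is a bounded martingale. This gives the known formula
\begin{equation}\label{LT}
Ee^{-r^2A(\tau)}=f(x)/f(1)=\Phi(r).
\end{equation}

\textbf{The sector.} By \eqref{Kinf} and \eqref{Kzero}, all zeros of $K_\mu$ lie in a compact annulus. The closed right half of that annulus contains none of them. By compactness we can therefore fix $\theta\in(\pi/2,\pi)$ such that $K_\mu$ has no zeros in
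\[
S=\{z\neq0:\ |\arg z|\leq\theta\}.
\]
Thus $\Phi$ is holomorphic in a neighbourhood of $S$, and \eqref{Kinf} and \eqref{Kzero} give, in $S$,
\begin{equation}\label{Phi}
e^{\lambda z}\Phi(z)=b-\frac{\lambda c}{z}+O(|z|^{-2})\quad(z\to\infty),\qquad \Phi(z)\to1\quad(z\to0).
\end{equation}
If $\mu>1/2$, choose $\beta$ with $1<\beta<2\min(\mu,1)$. By \eqref{ode} and \eqref{Kzero}, $(z^\mu K_\mu)'=O(|z|^{\beta-1})$ near $0$. Integrating from $0$ to $z$, we get
\begin{equation}\label{Phi2}
\Phi(z)=1+O(|z|^\beta)\qquad(z\to0,\ \mu>1/2).
\end{equation}

\textbf{Gaussian kernels.} For $a,t>0$ put $g_a(t)=e^{-a^2/4t}/\sqrt{\pi t}$. We need the elementary integrals
\begin{align}
\int_0^\infty e^{-r^2t}g_a(t)\,dt&=\frac{e^{-ar}}{r}, &
\int_0^\infty e^{-r^2t}\frac{a}{2t}g_a(t)\,dt&=e^{-ar},\label{gL}\\
\frac2\pi\int_0^\infty e^{-tu^2}\cos(au)\,du&=g_a(t), &
\frac2\pi\int_0^\infty e^{-tu^2}u\sin(au)\,du&=\frac{a}{2t}g_a(t).\label{gF}
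\end{align}

\section{Representation of the density of $A(\tau)$}

Let $\gamma$ be the boundary of $S$, running from $\infty e^{-i\theta}$ through $0$ to $\infty e^{i\theta}$. The following lemma is the only inversion we perform.

\begin{lem}\label{inv}
Let $F$ be holomorphic in a neighbourhood of $S$, with $|F(z)|\leq C/(1+|z|)$ on $S$. Put
\begin{equation}\label{w}
w(v)=\frac1{2\pi i}\int_\gamma e^{vz}F(z)\,dz,\qquad v>0.
\end{equation}
\begin{itemize}
\item[(a)] For $\re\zeta>0$ we have $\int_0^\infty e^{-\zeta v}w(v)\,dv=F(\zeta)$, and the integral converges absolutely.
\item[(b)] Let $\alpha\geq0$. If $F(z)=P(z)+O(|z|^\alpha)$ as $z\to0$ in $S$, where $P$ is a polynomial of degree at most $\alpha$, then $|w(v)|\leq Cv^{-1-\alpha}$.
\end{itemize}
\end{lem}

\begin{proof}
On $\gamma$ we have $|e^{vz}|=e^{-\delta v|z|}$, where $\delta=-\cos\theta>0$.

(a) The function $|F(z)|/(\re\zeta+\delta|z|)$ is integrable on $\gamma$. So Fubini's theorem applies, and
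\[
\int_0^\infty e^{-\zeta v}w(v)\,dv=\frac1{2\pi i}\int_\gamma\frac{F(z)}{\zeta-z}\,dz=F(\zeta).
\]
The last step is Cauchy's formula in $S\cap\{\varepsilon\leq|z|\leq R\}$: the point $\zeta$ lies to the right of $\gamma$, and the two arcs contribute $O(\varepsilon)$ and $O(1/R)$.

(b) The function $e^{vz}P(z)$ has a primitive of the form $e^{vz}P_1(z)$ with $P_1$ a polynomial. This primitive vanishes at both ends of $\gamma$, so we may replace $F$ by $F-P$ in \eqref{w}. Since $F$ is bounded and $\deg P\leq\alpha$, the estimate $|F-P|\leq C|z|^\alpha$ holds on all of $S$. Hence
\[
|w(v)|\leq C\int_0^\infty e^{-\delta vu}u^\alpha\,du=Cv^{-1-\alpha}.\qedhere
\]
\end{proof}

We apply this to the function introduced in \cite{BGS,BR},
\begin{equation}\label{F}
F_\lambda(z)=c+\frac z\lambda\big(e^{\lambda z}\Phi(z)-b\big).
\end{equation}
By \eqref{Phi}, it is $O(1/|z|)$ at infinity and $c+O(|z|)$ at $0$, so Lemma \ref{inv} applies. Define $w_\lambda$ by \eqref{w} with $F=F_\lambda$. It is continuous, and it is real because $F_\lambda(\bar z)=\overline{F_\lambda(z)}$. Its Laplace transform is $F_\lambda$, which is the property defining $w_\lambda$ in \cite[Lemma 3.1]{BR}. Write
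\[
\kappa=(\lambda+v)^2-\lambda^2=2\lambda v+v^2 .
\]

\begin{lem}\label{mom}
The function $w_\lambda$ is integrable on $(0,\infty)$, with integral $c$. For $\re z\geq0$, $z\ne0$,
\begin{equation}\label{key}
z\Phi(z)=bze^{-\lambda z}+\lambda\int_0^\infty\big(e^{-(\lambda+v)z}-e^{-\lambda z}\big)w_\lambda(v)\,dv .
\end{equation}
If $\mu>1/2$, then $\kappa w_\lambda$ is integrable too, with integral $2b$.
\end{lem}

\begin{proof}
By Lemma \ref{inv}(a), $w_\lambda$ is integrable near $0$. By Lemma \ref{inv}(b) with $P=c$ and $\alpha=1$, it is $O(v^{-2})$. So $w_\lambda$ is integrable, and (a) extends by continuity to the closed half-plane, with $F_\lambda(0)=c$. Substituting the integrals for $F_\lambda(z)$ and $c$ into \eqref{F} gives \eqref{key}.

If $\mu>1/2$, then by \eqref{Phi2}
\[
F_\lambda(z)=c-\frac{b-1}{\lambda}\,z+z^2+O(|z|^{1+\beta}),\qquad z\to0 .
\]
Now (b) gives $w_\lambda(v)=O(v^{-2-\beta})$, so $v^2w_\lambda$ is integrable. Comparing the last display with the second-order Taylor expansion of $\int_0^\infty e^{-zv}w_\lambda(v)\,dv$ at $0+$, we find $\int vw_\lambda=(b-1)/\lambda$ and $\int v^2w_\lambda=2$. Hence $\int\kappa w_\lambda=2b$.
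\end{proof}

The main theorem follows at once.

\begin{thm}[Byczkowski--Ryznar]\label{rep}
For every $\mu\geq0$, the variable $A(\tau)$ has the continuous density
\begin{equation}\label{rep1}
q_\mu(t)=\lambda\frac{e^{-\lambda^2/4t}}{\sqrt{\pi t}}
\Big(\frac{x^{\mu-1/2}}{2t}+\int_0^\infty\big(e^{-\kappa/4t}-1\big)w_\lambda(v)\,dv\Big).
\end{equation}
If $\mu>1/2$, then also
\begin{equation}\label{rep2}
q_\mu(t)=\lambda\frac{e^{-\lambda^2/4t}}{\sqrt{\pi t}}
\int_0^\infty\Big(e^{-\kappa/4t}-1+\frac\kappa{4t}\Big)w_\lambda(v)\,dv .
\end{equation}
\end{thm}

\begin{proof}
The right side of \eqref{rep1} equals
\begin{equation}\label{rep3}
b\,\frac\lambda{2t}g_\lambda(t)+\lambda\int_0^\infty\big(g_{\lambda+v}(t)-g_\lambda(t)\big)w_\lambda(v)\,dv .
\end{equation}
Since $0\leq g_{\lambda+v}\leq g_\lambda$ and $w_\lambda$ is integrable, this is a bounded continuous function of $t$, and its Laplace transform can be taken under the integral sign. By \eqref{gL} and \eqref{key} with $z=r$, the transform at $r^2$ is $\Phi(r)$. Now \eqref{LT} and the uniqueness theorem for Laplace transforms prove \eqref{rep1}. For $\mu>1/2$, Lemma \ref{mom} gives $b/(2t)=\int\kappa w_\lambda/(4t)$, which turns \eqref{rep1} into \eqref{rep2}.
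\end{proof}

Formula \eqref{w} describes $w_\lambda$ in the same way for every $\mu$. For completeness we recover from it the description in \cite[Theorem 3.4]{BR}. This is the residue computation of \cite{BGS}, and nothing else in the note depends on it.

If $\mu-1/2$ is an integer, then $p(z)=z^\mu e^zK_\mu(z)$ is a polynomial with $p(0)\neq0$; let $z_1,\dots,z_k$ be its roots. Otherwise let them be the zeros of $K_\mu$ in $\C\setminus(-\infty,0]$.

\begin{cor}\label{explicit}
We have $w_\lambda=w_{1,\lambda}+w_{2,\lambda}$, where
\[
w_{1,\lambda}(v)=-\frac{x^\mu}\lambda\sum_{j=1}^k\frac{z_je^{\lambda z_j}K_\mu(xz_j)}{K_{\mu-1}(z_j)}\,e^{z_jv},
\]
$w_{2,\lambda}=0$ if $\mu-1/2$ is an integer, and otherwise
\[
w_{2,\lambda}(v)=-\cos(\pi\mu)\frac{x^\mu}\lambda\int_0^\infty
\frac{\big(I_\mu(xu)K_\mu(u)-I_\mu(u)K_\mu(xu)\big)\,e^{-(\lambda+v)u}\,u\,du}
{\cos^2(\pi\mu)K_\mu^2(u)+\big(\pi I_\mu(u)+\sin(\pi\mu)K_\mu(u)\big)^2}.
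\]
\end{cor}

\begin{proof}
The $z_j$ lie to the left of $\gamma$. By \eqref{ode} they are simple zeros and $K_\mu'(z_j)=-K_{\mu-1}(z_j)$. So $w_{1,\lambda}(v)$ is the sum of the residues of $e^{vz}F_\lambda(z)$.

If $\mu-1/2$ is an integer, then $e^{\lambda z}\Phi(z)=p(xz)/p(z)$. Thus $F_\lambda$ is rational and vanishes at infinity, and we close $\gamma$ on the left.

Otherwise we use $K_\mu(ue^{\pm i\pi})=e^{\mp i\pi\mu}K_\mu(u)\mp i\pi I_\mu(u)$ for $u>0$ \cite[\S10.34]{N}. These values have nonzero real part, so the zeros do not accumulate at the cut and are finite in number. Since \eqref{Phi} holds for $|\arg z|\leq\pi$, we may turn the rays of $\gamma$ onto the two sides of the cut. This gives
\[
w_\lambda(v)=w_{1,\lambda}(v)-\frac1\pi\int_0^\infty e^{-vu}\im F_\lambda(ue^{i\pi})\,du .
\]
The last term is $w_{2,\lambda}(v)$, by \eqref{F} and
\[
\im\frac{K_\mu(xue^{i\pi})}{K_\mu(ue^{i\pi})}
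=\pi\cos(\pi\mu)\,\frac{I_\mu(u)K_\mu(xu)-I_\mu(xu)K_\mu(u)}{|K_\mu(ue^{i\pi})|^2}.\qedhere
\]
\end{proof}

\textbf{Examples.} For $\mu=1/2$ we have $F_\lambda=0$, and \eqref{rep1} is the one-sided $1/2$-stable density. For $\mu=3/2$ we have $F_\lambda(z)=1/(1+z)$ and $w_\lambda(v)=e^{-v}$.

\section{Asymptotic behaviour of the density of $A(\tau)$}

We now prove \cite[Theorem 4.1]{BR}, together with the known values of its constants (see \cite{HM2,U}).

\begin{thm}\label{asym}
For every $\mu\geq0$,
\begin{equation}\label{unified}
q_\mu(t)\approx\frac{\Gamma(\mu+1)}{2t\,K_\mu^2(t^{-1/2})}\int_1^xy^{2\mu-1}\,dy,\qquad t\to\infty .
\end{equation}
By \eqref{Kzero}, this says that
\[
\lim_{t\to\infty}t^{\mu+1}q_\mu(t)=\frac{x^{2\mu}-1}{4^\mu\Gamma(\mu)}\quad(\mu>0),\qquad
\lim_{t\to\infty}t(\log t)^2q_0(t)=2\log x .
\]
\end{thm}

Put $\psi(u)=-\im\Phi(iu)$ for $u>0$. This function is continuous, and it is bounded by \eqref{Phi}.

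\begin{lem}\label{psi}
We have
\begin{equation}\label{spectral}
q_\mu(t)=\frac2\pi\int_0^\infty e^{-tu^2}\psi(u)\,u\,du,\qquad t>0,
\end{equation}
and
\begin{equation}\label{psi0}
\lim_{u\to0}K_\mu^2(u)\,\psi(u)=\frac\pi2\int_1^xy^{2\mu-1}\,dy .
\end{equation}
\end{lem}

\begin{proof}
The real part of \eqref{key} at $z=iu$ is
\[
u\psi(u)=bu\sin(\lambda u)+\lambda\int_0^\infty\big(\cos((\lambda+v)u)-\cos(\lambda u)\big)w_\lambda(v)\,dv .
\]
Multiply by $(2/\pi)e^{-tu^2}$ and integrate in $u$. By Fubini's theorem and \eqref{gF}, the right side becomes \eqref{rep3}. This proves \eqref{spectral}.

For \eqref{psi0} we use the classical relation between the modulus and the phase of $h(y)=K_\mu(iy)$, $y>0$ (cf.\ \cite[\S10.18]{N}). By \eqref{ode}, $(yh')'$ is a real multiple of $h$. Hence $y\im(\bar hh')=y|h|^2\im(h'/h)$ is constant. As $y\to\infty$, \eqref{ode} and \eqref{Kinf} give $y|h|^2\to\pi/2$ and $h'/h\to-i$, so the constant is $-\pi/2$. Integrating $(\arg h)'=\im(h'/h)$ from $u$ to $xu$, we obtain
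\[
\psi(u)=|\Phi(iu)|\,\sin\Big(\frac\pi2\int_1^x\frac{dy}{y\,|K_\mu(iuy)|^2}\Big).
\]
As $u\to0$, we have $|\Phi(iu)|\to1$ and $K_\mu(u)\to\infty$. By \eqref{Kzero}, also $|K_\mu(iuy)|\approx y^{-\mu}K_\mu(u)$, uniformly in $y\in[1,x]$. This gives \eqref{psi0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Let $m=1+K_\mu$ on $(0,\infty)$. The function $m^2\psi$ is bounded, by \eqref{psi0}. The ratio $m(u)/m(2u)$ is bounded too, since it is continuous and has finite limits at $0$ and $\infty$. As $m$ is decreasing, iterating this bound gives an $N$ such that
\[
m(u)/m(uy)\leq C(1+y)^N,\qquad u,y>0 .
\]
With $u=t^{-1/2}$, a change of variables in \eqref{spectral} gives
\[
\pi t\,m^2(u)\,q_\mu(t)=\int_0^\infty e^{-s}\Big(\frac{m(u)}{m(u\sqrt s)}\Big)^2(m^2\psi)(u\sqrt s)\,ds .
\]
The integrand is dominated by $Ce^{-s}(1+\sqrt s)^{2N}$. As $t\to\infty$, the squared ratio tends to $s^\mu$ by \eqref{Kzero}, and the last factor tends to the limit in \eqref{psi0}. Dominated convergence and $m(u)\approx K_\mu(u)$ give \eqref{unified}.
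\end{proof}

\end{document}
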